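\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Rk}{\medskip\noindent{\bf Remark.} }

\begin{document}
\title[Monotonicity formulas by averaging]{Monotonicity Formulas for Bakry-Emery Ricci Curvature by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the monotonicity theorems of Song, Wei and Wu \cite{SWW}. Their area quantity satisfies a differential inequality of Euler type, and their volume quantity inherits it, being an average of dilates of the area. The proof has no boundary term at the pole and uses neither Laplacian comparison nor the Cheng-Yau estimate.
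\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a complete connected Riemannian manifold and $f$ a smooth function on it. On the smooth metric measure space $(M,g,e^{-f}dvol)$, the Laplacian and the Ricci tensor are replaced by
\[
\Delta_f=\Delta-\nabla f\cdot\nabla,\qquad
\Ric_f^N=\Ric+\Hess f-\frac1N\,df\otimes df\quad(0\le N\le\infty).
\]
If $N=0$ then $f$ is required to be constant. Terms divided by $N$ are dropped when $N$ is $0$ or $\infty$, and $\Ric_f$ stands for $\Ric_f^\infty$.

For $\Ric\ge0$, Colding \cite{C} discovered monotone quantities attached to the level sets of Green's function, and Colding and Minicozzi \cite{CM} placed them in one-parameter families. Song, Wei and Wu \cite{SWW} carried the theory over to $\Ric_f^N\ge0$, with several more parameters. Later developments include capacitary potentials \cite{AM,AFM}, RCD spaces \cite{GV}, $p$-Green functions \cite{W} and positive Bakry-Emery curvature \cite{WWu}. The aim of this note is a simpler proof of the main results of \cite{SWW}.

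As in \cite{SWW}, we suppose throughout that $\Delta_f$ has a positive Green's function $G$, with pole $x_0$, which tends to $0$ at infinity. Given real numbers $k>2$, $\beta\ge0$, $l$ and $p$, put $b=G^{\frac1{2-k}}$ and
\[
A(r)=r^{1-l}\int_{b=r}|\nabla b|^{\beta+1}e^{-f},\qquad
V(r)=r^{p-l}\int_{b\le r}b^{-p}|\nabla b|^{\beta+2}e^{-f}.
\]
These are the functions $A_f^\beta$ and $V_f^{\beta,p}$ of \cite{SWW}. The second is finite when
\[
C(n,k,p):=(n-2)(k-p)-\beta(k-n)>0.
\]
We also write $\alpha=3k-p-l-2$, $H=\Hess\,b^2-\frac{\Delta b^2}{n}g$, and
\[
D=\frac\beta4|\nabla b|^{\beta-2}\Big\{|H|^2+4(\beta-2)b^2\big|\nabla|\nabla b|\big|^2\Big\}.
\]
We set $D=0$ at critical points of $b$. This is harmless, since $H=0$ almost everywhere on the critical set.

We begin with a maximum principle for the gradient, which contains \cite[Proposition 1.1]{SWW}.

\begin{prop}\label{grad}
Let $\Ric_f^N\ge0$ with $N<\infty$, and let $k=n+N$. For every ball $U=B(x_0,r_0)$,
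\[
\sup_{M\setminus U}|\nabla b|=\max_{\partial U}|\nabla b|.
\]
\end{prop}

The next three statements are Theorems 1.2--1.4 of \cite{SWW}. In all of them, $A$ and $V$ are $C^1$ on $(0,\infty)$ when $\beta\ge2$.

\begin{theo}\label{first}
Let $\Ric_f^N\ge0$, $k\ge n+N$, $k\le l\le 2k-2$ and $C(n,k,p)>0$. If $\beta\ge2$, then for all $r>0$,
\begin{equation}\label{main}
(A-\alpha V)'(r)\ge r^{p-1-l}\int_{b\le r}b^{-p}D\,e^{-f}.
\end{equation}
In particular $A-\alpha V$ is nondecreasing. If $0\le\beta<2$, when $D$ may change sign, \eqref{main} holds at every regular value $r$ of $b$ for which the integral is defined in $[-\infty,\infty]$.
\end{theo}

\begin{theo}\label{second}
Let $\Ric_f^N\ge0$, $k=l=n+N<\infty$ and $\beta\ge2$. Then for all $r>0$,
\begin{equation}\label{ext}
A'(r)\le-\frac\beta4\,r^{k-3}\int_{b\ge r}b^{2-2k}|\nabla b|^{\beta-2}|H|^2e^{-f}\le0.
\end{equation}
Moreover $V'\le0$ whenever $p<n+N-\frac{\beta N}{n-2}$.
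\end{theo}

\begin{theo}\label{third}
Let $n\ge4$, $\Ric_f\ge0$, $\beta=2$ and $k\ge12$. If $l=\frac32k-1$ and $p=0$, then $\big(A-(\frac32k-1)V\big)'\ge0$. If $l=\frac32(k-1)$, then $A'$ is nondecreasing.
\end{theo}

\Rk The sign of $\beta$ is left unstated in \cite{SWW}, but $\beta\ge0$ is necessary. On $\mathbb R^3$ with $f=0$, $k=l=4$ and $p=0$, the two sides of \eqref{main} equal $\beta(\beta+2)V/r$ and $\beta(\beta+\frac23)V/r$, so \eqref{main} fails for $\beta<0$.
\medskip

Here is the idea. The Bochner formula gives a second order differential inequality for $A$ which is invariant under dilations of $r$. On the other hand,
\begin{equation}\label{avg}
V(r)=\int_0^1t^{l-p-1}A(tr)\,dt
\end{equation}
by the co-area formula. So $V$ satisfies the same inequality with an averaged right side, and \emph{this inequality for $V$ already gives} \eqref{main}.

In \cite{SWW}, Theorem~\ref{first} is reached by computing $\Delta_f(b^{2q}|\nabla b|^\beta)$ and integrating by parts twice over $\{b\le r\}$. Each integration leaves a term at the pole, one of which involves second derivatives of $G$. Theorem~\ref{second} takes a separate integral identity, Laplacian comparison and a gradient estimate of Cheng-Yau type. The closest recent treatment is that of Wang \cite{W}, who derives the unweighted formulas from a single local identity without Hessian asymptotics. He still fixes constants by limits at the pole, and bounds $|\nabla b|$ by Laplacian comparison and a local gradient estimate. Here Fubini's theorem replaces the passage to the pole, and the finite energy of $G$ replaces the two comparison results.

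Apart from these two replacements, the ingredients are known, and we prove them in the form needed. Lemma~\ref{boch} goes back to \cite{C,CM} and, with a weight, to \cite{SWW}. Lemma~\ref{euler} is a differential form of \cite[Theorem 4.6]{SWW}; for the regularity in it compare \cite{W}. Deducing $A'\le0$ from the boundedness of $A$ is the argument of \cite{C,CM}, and cutting off near critical points is done in \cite{AM,AFM}. Proposition~\ref{grad} combines Colding's comparison with multiples of $G$ \cite{C}, the refined Kato inequality \cite{StW,Y1}, and the proof of Yau's $L^2$ Liouville theorem \cite{Y2}.

Section 2 collects facts about $G$ and proves Proposition~\ref{grad}, which is used only for Theorem~\ref{second}. Section 3 applies the Bochner formula (see \cite{WW})
\begin{equation}\label{B}
\tfrac12\Delta_f|\nabla u|^2=|\Hess\,u|^2+\lp\nabla u,\nabla\Delta_fu\rp+\Ric_f(\nabla u,\nabla u)
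\end{equation}
to $b^2$, and Section 4 carries out the averaging. Sections 5 and 6 read off the theorems for finite and infinite $N$.

\section{Green's function}

Let $d=d(x_0,\cdot)$. By \cite{GS}, a constant multiple of $G$, which we take as $G$, satisfies $G\sim d^{2-n}$ and $|\nabla G|\sim(n-2)d^{1-n}$ at $x_0$. Thus
\begin{equation}\label{pole}
b\sim d^{\theta},\qquad|\nabla b|\sim\theta d^{\theta-1},\qquad\theta=\frac{n-2}{k-2}.
\end{equation}
So $V$ is finite exactly when $(\theta-1)(\beta+2)-p\theta+n>0$, and this number is $C(n,k,p)/(k-2)$. The proofs need nothing else about the pole, beyond $b\to0$ there.

The map $b:M\setminus\{x_0\}\to(0,\infty)$ is proper, so by Sard's theorem its regular values form an open set of full measure. Since $\Delta_fb^{2-k}=0$, we have $\Delta_fb=(k-1)|\nabla b|^2/b$, and for any smooth $\psi=\psi(s)$,
\begin{equation}\label{chain}
\Delta_f\psi(b)=b^{1-k}\,(s^{k-1}\psi')'(b)\,|\nabla b|^2.
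\end{equation}
By the divergence theorem, the flux
\begin{equation}\label{flux}
\omega=r^{1-k}\int_{b=r}|\nabla b|\,e^{-f}
\end{equation}
is the same for all regular values $r$. The co-area formula then gives
\begin{equation}\label{energy}
\int_{b\ge r}|\nabla G|^2e^{-f}=(k-2)\,\omega\,r^{2-k}<\infty.
\end{equation}

For $\beta>0$ the function $A$ is continuous, even at critical values. To see this, define $A_\epsilon$ like $A$, with $(|\nabla b|^\beta-\epsilon)_+$ in place of $|\nabla b|^\beta$. It is continuous because its integrand vanishes near the critical set. By \eqref{flux}, $|A_\epsilon-A_\delta|\le|\epsilon-\delta|\,\omega r^{k-l}$ at regular values, hence everywhere. So the monotone convergence $A_\epsilon\to A$ is locally uniform.

\begin{proof}[Proof of Proposition~\ref{grad}]
Let $\gamma=\frac{k-2}{k-1}$. At a point where $\nabla G\ne0$, take an orthonormal frame with $e_1$ parallel to $\nabla G$. Then $G_{11}=\lp\nabla f,\nabla G\rp-\sum_{i\ge2}G_{ii}$, so by Cauchy-Schwarz
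\[
\frac{G_{11}^2}{k-1}\le\frac{\lp\nabla f,\nabla G\rp^2}N+\sum_{i\ge2}G_{ii}^2 .
\]
With \eqref{B} this gives
\[
\tfrac12\Delta_f|\nabla G|^2\ge\frac k{k-1}G_{11}^2+2\sum_{j\ge2}G_{1j}^2\ge(2-\gamma)\big|\nabla|\nabla G|\big|^2,
\]
which says that $\Delta_f|\nabla G|^\gamma\ge0$ there.

Now $|\nabla G|^\gamma/G=((k-2)|\nabla b|)^\gamma$. Let $c$ be larger than the maximum of this function on $\partial U$, and set
\[
u=\big(|\nabla G|^\gamma-cG\big)_+^{1/\gamma}\ \text{ on }M\setminus U,\qquad u=0\ \text{ on }U.
\]
Then $u$ vanishes near $\partial U$ and near the critical points of $G$. As $s\mapsto s_+^{1/\gamma}$ is convex and nondecreasing, $u$ is locally Lipschitz and $\Delta_fu\ge0$ weakly on $M$. Also $u\le|\nabla G|$, so $\int u^2e^{-f}<\infty$ by \eqref{energy}. Testing against $\eta^2u$, with $\eta=\min\{1,(2-d/R)_+\}$, yields
\[
\int\eta^2|\nabla u|^2e^{-f}\le4\int u^2|\nabla\eta|^2e^{-f}\le\frac4{R^2}\int u^2e^{-f}.
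\]
Letting $R\to\infty$ shows that $u$ is constant, hence zero. Finally let $c$ decrease to the maximum on $\partial U$.
\end{proof}

\Rk For small $r_0$, \eqref{pole} turns this into $|\nabla b|\le2r_0^{-N/(k-2)}$ outside $U$, which is the estimate in \cite{SWW}. For $N=0$, letting $r_0\to0$ gives Colding's $|\nabla b|\le1$.

\section{The $f$-Laplacian of $G|\nabla b|^\beta$}

From now on $\Ric_f^N\ge0$ for some $N\in[0,\infty]$. We write
\[
w=|\nabla b|^\beta,\qquad\kappa=\beta k\Big(\frac k{n+N}-1\Big),
\]
and
\[
Lu=G^{-1}\Delta_f(Gu)=\Delta_fu-(k-2)b^{-2}\lp\nabla b^2,\nabla u\rp .
\]

\begin{lem}\label{boch}
Where $\nabla b\ne0$, we have $b^2Lw\ge D+\kappa|\nabla b|^{\beta+2}$.
\end{lem}

\begin{proof}
Let $h=|\nabla b|^2$. Then $|\nabla b^2|^2=4b^2h$, and $\Delta_fb^2=2kh$ by \eqref{chain}. So \eqref{B} for $u=b^2$ reads
\[
2b^2\Delta_fh+4\lp\nabla b^2,\nabla h\rp+4kh^2
=|\Hess\,b^2|^2+2k\lp\nabla b^2,\nabla h\rp+\Ric_f(\nabla b^2,\nabla b^2).
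\]
Therefore
\[
2b^2Lh+4kh^2\ge|H|^2+\frac{(\Delta b^2)^2}n+\frac{\lp\nabla f,\nabla b^2\rp^2}N\ge|H|^2+\frac{(2kh)^2}{n+N},
\]
the last step by Cauchy-Schwarz. Insert this in the chain rule
\[
Lw=\frac\beta2|\nabla b|^{\beta-2}\Big\{Lh+2(\beta-2)\big|\nabla|\nabla b|\big|^2\Big\}.\qedhere
\]
\end{proof}

\section{Monotonicity formulas}

Put $\Lambda=(l-k)(2k-2-l)+\kappa$, and define
\[
\E y=r^2y''+(2l-3k+3)\,ry'-\Lambda y,\qquad
F(r)=r^{1-l}\int_{b=r}\frac D{|\nabla b|}\,e^{-f}.
\]

\begin{lem}\label{euler}
If $\beta\ge2$, then $A$ is $C^1$, $A'$ is locally absolutely continuous, and $\E A\ge F$ almost everywhere.
\end{lem}

\begin{proof}
The function $w$ is $C^2$ on $M\setminus\{x_0\}$. For $\psi\in C_c^\infty(0,\infty)$, Green's formula, \eqref{chain} and the co-area formula give
\begin{equation}\label{weak}
\int\psi(b)\,G\,Lw\,e^{-f}=\int Gw\,\Delta_f\psi(b)\,e^{-f}
=\int_0^\infty s^{l-2k+2}A(s)\,(s^{k-1}\psi')'\,ds.
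\end{equation}
The derivatives of $w$ vanish almost everywhere on $\{w=0\}$, so the critical set contributes nothing on the left. Hence, as distributions,
\[
\big(r^{k-1}(r^{l-2k+2}A)'\big)'=r^{2-k}\int_{b=r}\frac{Lw}{|\nabla b|}\,e^{-f}.
\]
The right side is locally integrable and $A$ is continuous, which gives the regularity. Expanding and multiplying by $r^{k+1-l}$, we get
\[
r^2A''+(2l-3k+3)\,rA'-(l-k)(2k-2-l)A=r^{1-l}\int_{b=r}\frac{b^2Lw}{|\nabla b|}\,e^{-f}.
\]
By Lemma~\ref{boch} the right side is at least $F+\kappa A$.
\end{proof}

\begin{theo}\label{gen}
If $\beta\ge2$ and $C(n,k,p)>0$, then for all $r>0$,
\begin{equation}\label{master}
r\,(A-\alpha V)'(r)\ge\Lambda V(r)+r^{p-l}\int_{b\le r}b^{-p}D\,e^{-f}.
\end{equation}
For $0\le\beta<2$ the same holds at regular values $r$ for which the integral is defined.
\end{theo}

\begin{proof}
Let $\beta\ge2$. The operator $\E$ commutes with dilations. So for $t>0$ and $0\le\varphi\in C_c^\infty(0,\infty)$, with $\E^*$ the formal adjoint, Lemma~\ref{euler} gives
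\[
\int_0^\infty A(tr)\,\E^*\varphi(r)\,dr\ge\int_0^\infty F(tr)\,\varphi(r)\,dr.
\]
Multiply by $t^{l-p-1}$ and integrate over $0<t<1$. The order of integration may be exchanged, on the left because $A\ge0$ and $V$ is locally bounded, and on the right because $F\ge0$. By \eqref{avg} and the co-area formula we obtain, as distributions,
\begin{equation}\label{EV}
\E V\ge\int_0^1t^{l-p-1}F(tr)\,dt=r^{p-l}\int_{b\le r}b^{-p}D\,e^{-f}.
\end{equation}
In particular the last integral is finite, and so it is continuous in $r$.

Differentiating $r^{l-p}V=\int_0^rs^{l-p-1}A(s)\,ds$ gives $A=rV'+(l-p)V$. Thus $A-\alpha V=rV'+(2l-3k+2)V$, and
\[
r\,(A-\alpha V)'=\E V+\Lambda V.
\]
So \eqref{EV} is \eqref{master}. Both sides are continuous, hence it holds for every $r$.

For $0\le\beta<2$ only a cutoff has to be added. Fix a regular value at which the integral is defined and, as we may assume, is not $-\infty$. Then $b^{-p}D_-$ is integrable on $\{b\le R\}$ for a slightly larger $R$, where $D_-$ is the negative part of $D$. Choose a smooth convex $\chi_\epsilon$ that vanishes near $0$ and has $\chi_\epsilon'=1$ on $[\epsilon,\infty)$. The function $\chi_\epsilon(w)$ is smooth and within $\epsilon$ of $w$, and
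\[
b^2L\chi_\epsilon(w)\ge\chi_\epsilon'(w)\big(D+\kappa|\nabla b|^{\beta+2}\big),\qquad0\le\chi_\epsilon'\le1.
\]
Use it in place of $w$ in the first equality of \eqref{weak}, with $\psi\ge0$ supported in $(0,R)$, and let $\epsilon\to0$. Fatou's lemma gives $\E A\ge F$ as distributions on $(0,R)$. The averaging involves only smaller radii, and the integrability of $b^{-p}D_-$ justifies the exchange on the right. So \eqref{master} holds as distributions on $(0,R)$, and therefore pointwise near the regular value, where both sides are continuous.
\end{proof}

\section{Monotonicity for $\Ric_f^N\ge0$}

\begin{proof}[Proof of Theorem~\ref{first}]
The hypotheses give $\kappa\ge0$ and $(l-k)(2k-2-l)\ge0$. Thus $\Lambda\ge0$, and \eqref{master} implies \eqref{main}. For $\beta\ge2$ we have $D\ge0$, whence the monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Now $\Lambda=0$ and $\E A=r^{k-1}(r^{3-k}A')'$. Integrating the inequality of Lemma~\ref{euler}, we find for $r<R\le s$ that
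\[
s^{3-k}A'(s)\ge r^{3-k}A'(r)+\int_{r\le b\le R}b^{2-2k}D\,e^{-f}.
\]
If the right side were positive for some $r<R$, then $A(s)\to\infty$ as $s\to\infty$, because $k\ge3$. But $A(s)\le\omega\sup_{b\ge R}|\nabla b|^\beta<\infty$ for $s\ge R$, by \eqref{flux} and Proposition~\ref{grad}. So the right side is nonpositive. Letting $R\to\infty$ and using $D\ge\frac\beta4|\nabla b|^{\beta-2}|H|^2$ gives \eqref{ext}.

The condition on $p$ is $C(n,k,p)>0$. Under it, \eqref{avg} exhibits $V$ as a superposition of nonincreasing functions with positive weights, so $V'\le0$.
\end{proof}

\section{Monotonicity for $\Ric_f\ge0$}

For $N=\infty$ we have $\Lambda=(l-k)(2k-2-l)-\beta k$. By Theorem~\ref{gen}, $A-\alpha V$ is nondecreasing as soon as $\beta\ge2$, $C(n,k,p)>0$ and $\Lambda\ge0$. This is \cite[Theorem 6.1]{SWW}.

\begin{proof}[Proof of Theorem~\ref{third}]
For $l=\frac32k-1$ and $p=0$,
\[
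\alpha=\tfrac32k-1,\qquad\Lambda=\tfrac14k(k-12)+1>0,\qquad C(n,k,0)=(n-4)k+2n>0,
\]
so Theorem~\ref{gen} applies. For $l=\frac32(k-1)$ the first order term of $\E$ vanishes and $\Lambda=\frac14k(k-12)+\frac34>0$. Lemma~\ref{euler} then gives $r^2A''\ge\Lambda A+F\ge0$.
\end{proof}

\end{document}
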